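\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ha}{{\hat\alpha}}

\title{A Short Proof of the Volume Scaling of Invasion Percolation\\ on Power-Law Branching Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invasion percolation cluster (IPC) of a branching process tree has a single infinite path. Cutting this path after its $k$-th vertex leaves a finite tree, the \emph{$k$-cut IPC}. G\"undlach and van der Hofstad found the scaling limit of its volume for power-law offspring with exponent $\alpha$, in the regimes $\alpha>2$, $\alpha\in(1,2)$ and $\alpha\in(0,1)$.

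We give a short, self-contained proof of their theorem in all three regimes, including process convergence and the explicit limit laws. It rests on two exact facts. The generating function of a forest attached to the infinite path has a closed parametric form, and the future maximum weights along the path can be read off, at every scale, from one Poisson process. No local limit theorems are needed. In the finite-variance regime we assume only a second moment, and we correct one constant in the limit.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns \emph{invasion percolation} \cite{WW} on a branching process (BP) tree $\mathcal T$ with offspring distribution $X$. The edges carry i.i.d.\ uniform weights on $[0,1]$, and $\beta(v)$ denotes the weight of the edge from $v$ to its parent. Starting from the root, one repeatedly adds the lightest edge on the boundary of the current tree. The union of these trees is the \emph{invasion percolation cluster} (IPC). All probabilities average over both the tree and the weights.

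We assume that $X\ge1$ and $\mu=\EE[X]\in(1,\infty]$, and put $p_c=1/\mu$. There are three regimes. In the first, labelled $\alpha>2$, we assume only that $\EE[X^2]<\infty$. In the other two, $\alpha\in(1,2)$ or $\alpha\in(0,1)$, and for some $c_X>0$,
\begin{equation}\label{tail}
\PP(X>x)\sim c_Xx^{-\alpha},\qquad x\to\infty.
\end{equation}

As we reprove in Section~\ref{sec:constr}, the IPC contains exactly one infinite path $v_0,v_1,\dots$ from the root, called the \emph{backbone}. Its \emph{future maximum weights} are $W_k=\max_{i>k}\beta(v_i)$. The \emph{$k$-cut IPC} is the component of the root once the edge $v_kv_{k+1}$ is deleted. Its volume is
\begin{equation}\label{M}
M_k=\sum_{i=0}^k(1+H_i),
\end{equation}
where $H_i$ is the size of the finite forest hanging from $v_i$. G\"undlach and van der Hofstad \cite{GH} determined the scaling limit of $(M_k)_{k\ge0}$. Our aim is a simpler proof of their theorem.

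\paragraph{Main innovations in this paper.}
In \cite{GH}, the mass function of $H_k$ is estimated regime by regime. This uses the hitting time theorem, the asymptotics of the backbone degrees, and binomial and stable local limit theorems with uniform errors. The process $(W_k)$ is enclosed between auxiliary chains, which are Poissonised and analysed through an integro-differential equation. We replace these steps by three observations.
\begin{itemize}
\item The generating function of $H_k$ is explicit in a suitable parameter; see \eqref{key}. Its scaling limits follow from the leading-order behaviour of the generating function of $X$.
\item The weights can be coupled with their limit so that, in the right coordinate, they are eventually \emph{equal} to it at almost every time. Hence a pointwise limit for the forests suffices.
\item One first-moment bound, valid in all regimes, controls all the remaining terms.
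\end{itemize}
We use no result of \cite{GH}. Besides textbook facts, we need Aldous' tightness criterion and Kendall's identity, both stated where they are used. The latter serves only to write the limits in the form given in \cite{GH}.

\paragraph{Notation.}
Let $\ha=\min\{\alpha,2\}$, and
\[
c=\begin{cases}\tfrac12\EE[X(X-1)],&\alpha>2,\\ c_X|\Gamma(1-\alpha)|,&\alpha<2.\end{cases}
\]
We write $\alpha>1$ for the first two regimes together. There we put
\[
b=c\,p_c^{\ha},\qquad \nu=\frac1{\ha-1},\qquad \gamma=\frac{\ha}{\ha-1}=\nu+1.
\]

\paragraph{Organisation of this section.}
Section~\ref{sec:main} states the theorem, Section~\ref{sec:overview} states its three ingredients, and Section~\ref{sec:lit} discusses earlier work.

\subsection{Main results}\label{sec:main}
We first describe the limiting objects, following \cite{GH}.

\begin{definition}[$\alpha$-Enhanced lower envelope process]\label{def:L}
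For $\alpha>1$, an \emph{$\alpha$-LEP} is a process $(L(t))_{t>0}$ with the following law on each $[\varepsilon,\infty)$. The value $L(\varepsilon)$ is gamma distributed with shape $\nu$ and rate $\varepsilon$. From then on, $L$ is the Markov process that leaves a state $\ell$ at rate $\ell$ and jumps to $\ell\cdot\mathrm{Unif}[0,1]^{1/\nu}$.
\end{definition}

For $\alpha<2$, let $\psi_\alpha$ be the density of the stable law that attracts sums of copies of $X$. Thus, for $y\ge0$, the transform $\int e^{-yw}\psi_\alpha(w)\,dw$ equals $\exp(cy^\alpha)$ if $\alpha\in(1,2)$, and $\exp(-cy^\alpha)$ if $\alpha\in(0,1)$. For $x,a>0$ define
\begin{align}
h_\alpha(x,a)&=\sqrt{b/\pi}\;x^{-3/2}e^{-a^2x/(4b)},&&\alpha>2,\label{h1}\\
h_\alpha(x,a)&=\alpha c_Xp_c^{\alpha-1}x^{1/\alpha-2}\int_0^\infty\psi_\alpha\big(-\mu w-a\mu x^{1-1/\alpha}\big)w^{1-\alpha}\,dw,&&\alpha\in(1,2),\label{h2}\\
h_\alpha(x)&=c_Xx^{1-\alpha-1/\alpha}\int_0^1\psi_\alpha\big((1-w)x^{1-1/\alpha}\big)w^{1-\alpha}\,dw,&&\alpha\in(0,1).\label{h3}
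\end{align}
For $\alpha>1$, let $\Pi$ be the Cox process on $(0,\infty)^2$ which, given an $\alpha$-LEP $L$, is Poisson with intensity
\begin{equation}\label{intensity}
s^{-\gamma-1}h_\alpha\big(xs^{-\gamma},\nu sL(s)\big)\,dx\,ds=h_\alpha\big(x,\nu L(s)\big)\,dx\,ds.
\end{equation}
The left side is the form used in \cite{GH}, and the equality follows by substitution in \eqref{h1} and \eqref{h2}.

For $\alpha\in(0,1)$, take independent variables $(\Psi_i)_{i\ge0}$ and $(P_i)_{i\ge0}$. Here $\Psi_i$ has density \eqref{h3}, while $P_i$ equals $1$ with probability $\alpha$ and is distributed as $\mathrm{Unif}[0,1]^{(1-\alpha)/\alpha}$ otherwise. Put
\begin{equation}\label{Z}
Z_n=\sum_{i\ge n}\Psi_i\prod_{j=1}^iP_j^{\alpha/(1-\alpha)}.
\end{equation}
We identify $t\mapsto M_{\lceil kt\rceil}$ with its right-continuous version $M_{\lfloor kt\rfloor+1}$, and set $M_i=0$ for $i<0$.

\begin{theorem}[Volume growth of the $k$-cut IPC]\label{thm}
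As $k\to\infty$, the following hold.
\begin{description}
\item[Finite-mean offspring.] Let $\alpha>2$, so that $\gamma=2$, or $\alpha\in(1,2)$, so that $\gamma=\alpha/(\alpha-1)$. Then, in the $J_1$-topology on $D[0,\infty)$,
\[
\big(k^{-\gamma}M_{\lceil kt\rceil}\big)_{t\ge0}\xrightarrow{d}\Big(\int_0^t\!\!\int_0^\infty x\,\Pi(dx,ds)\Big)_{t\ge0}.
\]
\item[Infinite-mean offspring.] Let $\alpha\in(0,1)$. Then, in the product topology,
\[
\big(W_k^{\alpha/(1-\alpha)}M_{k-n}\big)_{n\ge0}\xrightarrow{d}(Z_n)_{n\ge0}.
\]
\end{description}
\end{theorem}

The first limit has no fixed jumps, so convergence also holds in each $D[\varepsilon,\infty)$, as stated in \cite{GH}.

\begin{remark}[A corrected constant]\label{rem:const}
Formulas \eqref{h2} and \eqref{h3} are those of \cite{GH}, with the stable law made explicit. Formula \eqref{h1} differs by a constant factor. Write $\EE[X^\star]=\EE[X^2]/\mu$ for the size-biased mean. Then
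\[
2b=1-p_c+p_c^2\operatorname{Var}(X)=p_c(\EE[X^\star]-1),
\]
so our prefactor is $p_c(\EE[X^\star]-1)/\sqrt{4\pi b}$. In \cite[Section 5.2]{GH} it is $p_c\EE[X^\star]/\sqrt{4\pi b}$. The difference is the child that continues the backbone, whose effect is neglected in \cite[Section 5.1]{GH}. It matters when the degrees are of order one: on the binary tree, a backbone vertex has one other child rather than two. By \eqref{laplace} below the two constants give different laws, so the correction is necessary.
\end{remark}

\subsection{Overview of the proof and additional results}\label{sec:overview}
Let $\mathcal T(p)$ be the cluster of the root formed by the edges of weight at most $p$. Put
\[
\theta(p)=\PP(|\mathcal T(p)|=\infty),\qquad f(y)=1-\EE[(1-y)^X].
\]
The function $f$ is a strictly concave increasing bijection of $[0,1]$ with $f'(0+)=\mu$, and $\theta(p)$ is the largest root of $u=f(pu)$ in $[0,1]$. We use the survival probability $u$, rather than $p$, as the basic parameter. \emph{Throughout, $q$ and $p$ denote the following functions of $u\in(0,1]$:}
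\begin{equation}\label{param}
q=f^{-1}(u),\qquad p=q/u,\qquad\text{and we set}\qquad m(u)=pf'(q).
\end{equation}
By strict concavity, $u\mapsto p$ is an increasing bijection from $(0,1]$ to $(p_c,1]$. Its inverse is $\theta$, which vanishes on $[0,p_c]$ and is therefore continuous. Also, $m$ is continuous and less than $1$ on $(0,1]$, and positive on $(0,1)$.

\paragraph{Geometry of the $k$-cut IPC.}
We call $U_k=\theta(W_k)$ the \emph{level} of $v_k$. Let $\mathcal F_k$ be generated by $U_0,\dots,U_k$ and $H_0,\dots,H_{k-1}$.

\begin{proposition}[Levels and forests]\label{prop:constr}
Almost surely the IPC has a unique backbone. The level $U_0$ is uniform on $(0,1)$. Given $\mathcal F_k$, with $U_k=u$, the variables $U_{k+1}$ and $H_k$ are independent, and:
\begin{enumerate}
\item[(a)] $U_{k+1}=u$ with probability $m(u)$, and otherwise $U_{k+1}$ is uniform on $(0,u)$;
\item[(b)] $H_k$ has a law $\PP_u$ that depends only on $u$, and for $1<r<1/u$,
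\begin{equation}\label{key}
\EE_u[z^H]=\frac{f'(rq)}{f'(q)}\qquad\text{at}\qquad z=\frac{1-rf(q)}{1-f(rq)}\in(0,1).
\end{equation}
\end{enumerate}
In particular, $(U_k)$ is a Markov chain, and given this chain the $H_k$ are independent with laws $\PP_{U_k}$.
\end{proposition}

\paragraph{Scaling limit of the weights.}
For $\alpha>1$, the levels at height of order $k$ are of order $k^{-\nu}$. We parametrise them by
\[
u_k(\ell)=\Big(\frac{\nu\ell}{bk}\Big)^{\nu},\qquad \ell>0.
\]

\begin{proposition}[Exact coupling of the levels]\label{prop:coupling}
Let $\alpha>1$. One can construct an $\alpha$-LEP $L$ and, for each $k$, a copy $(U^{(k)}_i)_{i\ge0}$ of the chain of levels, with the following property. Almost surely, at every continuity point $s$ of $L$,
\[
U^{(k)}_{\lfloor ks\rfloor}=u_k(L(s))\qquad\text{for all large }k.
\]
\end{proposition}

\paragraph{Volume of the finite forests.}
The last ingredient is deduced from \eqref{key}.

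\begin{proposition}[Forest size scaling]\label{prop:forest}
In all regimes, $C_0=\sup_{0<u<1}u\,\EE_u[1+H]$ is finite. Moreover:
\begin{description}
\item[Finite-mean offspring.] For $\alpha>1$ and fixed $\ell,\lambda>0$, as $k\to\infty$,
\[
-k\log\EE_{u_k(\ell)}\big[e^{-\lambda k^{-\gamma}H}\big]\to\int_0^\infty(1-e^{-\lambda x})h_\alpha(x,\nu\ell)\,dx.
\]
\item[Infinite-mean offspring.] For $\alpha\in(0,1)$, as $u\downarrow0$, the law of $p^{\alpha/(1-\alpha)}H$ under $\PP_u$ converges weakly to a probability law with density \eqref{h3}.
\end{description}
\end{proposition}

\paragraph{Completion of the proof.}
Given the levels, \eqref{M} is a sum of independent non-negative variables. For $\alpha>1$ we pass to the limit in its Laplace transform by bounded convergence. For $\alpha\in(0,1)$ we read the sum backwards from $k$, and its terms then decay geometrically in mean.

\subsection{Literature overview and discussion}\label{sec:lit}
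\paragraph{Backbones and ponds.}
Angel, Goodman, den Hollander and Slade \cite{AGHS} found the backbone decomposition, the Markov chain $(W_k)$ and its lower envelope limit on regular trees. Michelen, Pemantle and Rosenberg \cite{MPR} extended the analysis of $(W_k)$ to BP trees with finite variance, using the pivot values that we also use. Goodman \cite{Go} showed on regular trees that the successive distinct levels are products of independent uniform variables, held for geometric times. Addario-Berry, Griffiths and Kang \cite{AGK} obtained a related description for the Poisson-weighted infinite tree. Coupling the weights first and then working conditionally is a strategy of Angel, Goodman and Merle \cite{AGM}.

\paragraph{Spinal decompositions.}
The size-biasing behind \eqref{onestep} below is familiar from the study of pruned trees at their ascension time \cite{AP,ADH}. Laplace exponents of the form \eqref{lim1} are familiar from spinal decompositions of L\'evy trees \cite{DL}.

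\paragraph{Our contribution.}
The theorem and its limiting objects are due to \cite{GH}, as is the backward expansion in Section~\ref{sec:end2}. Proposition~\ref{prop:constr} is a form of the known structure theorem \cite{AGHS,MPR,GH}, which we prove from scratch. What we add is the route from there to the limit: the parametrisation \eqref{key}, the use of scale invariance to turn Goodman's description into an exact coupling, and the resulting removal of all local and uniform limit estimates. We do not address the conjecture in \cite{GH} on the volume of balls.

\paragraph{Organisation of the paper.}
Sections~\ref{sec:constr}, \ref{sec:weights} and \ref{sec:forests} prove Propositions~\ref{prop:constr}, \ref{prop:coupling} and \ref{prop:forest}, respectively. Section~\ref{sec:combine} proves Theorem~\ref{thm}.

\section{Construction of the $k$-cut IPC}\label{sec:constr}
In this section we prove Proposition~\ref{prop:constr}. We define a path and forests directly from the weights, compute their law, and then check that they form the IPC.

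Let $\mathcal T_v$ be the weighted subtree rooted at $v$. The \emph{pivot value} $W(v)$ is the least $p$ for which $\mathcal T_v(p)$ is infinite. It exists because the tree is locally finite. Put $\hat W(v)=\max\{\beta(v),W(v)\}$. These two variables have the continuous distribution functions $\theta(p)$ and $p\theta(p)$, and $W(v)$ is the minimum of $\hat W$ over the children of $v$.

Let $v_0$ be the root, and let $v_{k+1}$ be the a.s.\ unique child of $v_k$ that minimises $\hat W$. For now, \emph{define} $W_k=W(v_k)$ and $U_k=\theta(W_k)$. Then $U_0$ is uniform, and
\begin{equation}\label{recursion}
W_k=\max\{\beta(v_{k+1}),W_{k+1}\}.
\end{equation}
Define the forest of $v_k$ to consist of its proper descendants that are reached by paths avoiding $v_{k+1}$ and using weights at most $W_k$. Its size $H_k$ is finite, since every other child of $v_k$ has $\hat W>W_k$.

\subsection{The law of the levels and forests}
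\begin{proof}[Proof of Proposition~\ref{prop:constr}: the distributional claims]
For $z\in(0,1]$ let
\[
g_p(z)=\EE\big[z^{|\mathcal T(p)|};\,|\mathcal T(p)|<\infty\big].
\]
A child $v$ of the root has $\hat W(v)>p$ exactly when it contributes finitely many vertices to $\mathcal T(p)$. Restricted to this event, its contribution has generating function $1-p+pg_p(z)$.

Let $W$ be the pivot value of the root of $\mathcal T$, let $\beta$ be an independent uniform variable, and put $\hat W=\max\{\beta,W\}$. Sum over the number of children of the root and over the choice of $v_1$ among them. For bounded measurable $F$, this gives
\begin{equation}\label{onestep}
\EE\big[z^{H_0}F(\beta(v_1),\mathcal T_{v_1})\big]=\EE\big[F(\beta,\mathcal T)\,G(\hat W,z)\big],
\end{equation}
where
\[
G(p,z)=\EE\big[X(1-p+pg_p(z))^{X-1}\big]=f'\big(p(1-g_p(z))\big).
\]
All the claims are read off from \eqref{onestep}.

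\emph{Markov property.} The factor $G(\hat W,z)$ depends on $\mathcal T$ only through $W$. So, given $(H_0,\beta(v_1),W_1)$, the tree $\mathcal T_{v_1}$ has the law of $\mathcal T$ given $W=W_1$. By induction, given $\mathcal F_k$, the tree $\mathcal T_{v_k}$ has the law of $\mathcal T$ given $W=W_k$. (The law of $W_k$ is absolutely continuous with respect to that of $W$, again by \eqref{onestep}.) It therefore suffices to treat $k=0$.

\emph{Independence.} Given $(\beta(v_1),\mathcal T_{v_1})$, which determines $W_0$ and $W_1$, the generating function of $H_0$ is $G(W_0,z)/G(W_0,1)$. Hence $H_0$ and $U_1$ are independent given $U_0=u$. Since $g_p(1)=1-u$,
\begin{equation}\label{pgf}
\EE_u[z^H]=\frac{f'\big(p(1-g_p(z))\big)}{f'(q)}.
\end{equation}

\emph{Part (a).} The density $G(\hat W,1)$ is a function of $\hat W$. So the law of $W_1$ given $W_0=p$ is that of $W$ given $\hat W=p$. In the notation \eqref{param},
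\[
\PP(\hat W\in dp)=dq,\qquad \PP(W\in dp,\ \beta<W)=p\,du=pf'(q)\,dq.
\]
Thus $W=p$ with conditional probability $m(u)$. Otherwise $\beta=p$ and $W$ is conditioned to lie below $p$, so that $\theta(W)$ is uniform on $(0,u)$.

\emph{Part (b).} By the branching property, $g=g_p(z)$ solves
\[
g=z\big(1-f(p(1-g))\big).
\]
For $z<1$ the right side is convex in $g$ and less than $1$ at $g=1$, so there is only one root in $[0,1]$. Take $z$ as in \eqref{key}. It lies in $(0,1)$ because $f(rq)<rf(q)<1$. By substitution, $g=1-ru$ is a root. Hence $p(1-g_p(z))=rq$, and \eqref{pgf} becomes \eqref{key}.
\end{proof}

\subsection{Identification of the backbone}
\begin{proof}[Proof of Proposition~\ref{prop:constr}: the construction yields the IPC]
Since $m<1$, the non-increasing sequence $(W_k)$ jumps infinitely often. Let $\{i,\dots,j\}$ be a maximal interval on which it is constant, with value $w$. The corresponding \emph{pond} is the finite tree formed by $v_i,\dots,v_j$ and their forests.

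By \eqref{recursion}, the edge $v_jv_{j+1}$ has weight $w$. The edges inside the pond have weight at most $w$, hence less than $w$ because the weights are distinct. Every other edge from the pond to a child outside it has weight above $w$, by the definition of the forests.

Suppose that the invasion has just reached $v_i$, and that all boundary edges other than those to the children of $v_i$ have weight above $w$. This is vacuous for $i=0$. The invasion then fills the pond and next crosses $v_jv_{j+1}$. Since $W_{j+1}<w$, the same supposition now holds at $v_{j+1}$.

By induction, the IPC is the union of the ponds. So $(v_k)$ is its only infinite path from the root, the forests are those in \eqref{M}, and $W_k=\max_{i>k}\beta(v_i)$.
\end{proof}

\section{The scaling limit of the future maximum weights}\label{sec:weights}
We first record the behaviour of $f$ at $0$. This is the only place where the tail of $X$ is used. We then construct the coupling.

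\subsection{Scaling of the generating function}
\begin{lemma}[Behaviour at the origin]\label{lem:f}
As $y\downarrow0$,
\begin{align}
\mu y-f(y)&\sim cy^{\ha},&\mu-f'(y)&\sim\ha cy^{\ha-1},&&\alpha>1,\label{f1}\\
f(y)&\sim cy^\alpha,&f'(y)&\sim\alpha cy^{\alpha-1},&&\alpha\in(0,1).\label{f2}
\end{align}
Consequently, as $u\downarrow0$, and with $C_\theta=c^{1/(1-\alpha)}$,
\begin{align}
q&\sim p_cu,&1-m(u)&\sim(b/\nu)u^{1/\nu},&&\alpha>1,\label{m1}\\
u&\sim C_\theta\,p^{\alpha/(1-\alpha)},&m(u)&\to\alpha,&&\alpha\in(0,1).\label{m2}
\end{align}
\end{lemma}

\begin{proof}
For $\alpha>2$, \eqref{f1} follows from $f''(0+)=-2c$. For $\alpha<2$, write
\[
f(y)=y\sum_{n\ge0}\PP(X>n)(1-y)^n=\int_0^\infty\PP(X>t/y)(1-y)^{\lfloor t/y\rfloor}\,dt,
\]
and similarly $\mu y=\int_0^\infty\PP(X>t/y)\,dt$. The first relations in \eqref{f1} and \eqref{f2} follow from \eqref{tail} by dominated convergence, because
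\begin{equation}\label{gamma}
|\Gamma(1-\alpha)|=\begin{cases}\int_0^\infty(1-e^{-t})t^{-\alpha}\,dt,&\alpha\in(1,2),\\[2pt] \int_0^\infty e^{-t}t^{-\alpha}\,dt,&\alpha\in(0,1).\end{cases}
\end{equation}
These relations may be differentiated since $f'$ is monotone, by the monotone density theorem \cite[Section 1.7]{BGT}. Finally, insert them into $u=f(q)$, $q=pu$ and $u(1-m(u))=f(q)-qf'(q)$.
\end{proof}

\subsection{One Poisson process for all scales}
\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Take a Poisson process on $(0,\infty)$ with intensity $\nu\,d\ell/\ell$, and give each point $\ell$ an independent standard exponential mark $\xi_\ell$. Sums over $\ell$ range over these points. For $y>0$,
\begin{equation}\label{summable}
\EE\sum_{\ell>y}\frac{1+\xi_\ell}{\ell}=\frac{2\nu}{y}<\infty.
\end{equation}

\emph{Part 1: the limit process.} Put $\tau(y)=\sum_{\ell>y}\xi_\ell/\ell$. By the exponential formula for Poisson processes,
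\[
\EE\big[e^{-\lambda\tau(y)}\big]=\exp\Big(-\nu\int_y^\infty\frac{\lambda}{\lambda+\ell}\,\frac{d\ell}{\ell}\Big)=(1+\lambda/y)^{-\nu}.
\]
So $y\tau(y)$ is gamma distributed with shape $\nu$ and rate $1$. In particular, the monotone function $\tau$ a.s.\ decreases from $\infty$ to $0$. The intervals
\[
I_\ell=[\tau(\ell),\,\tau(\ell)+\xi_\ell/\ell)
\]
therefore partition $(0,\infty)$. Set $L=\ell$ on $I_\ell$. Since $L(s)>y$ if and only if $\tau(y)>s$, the variable $L(s)$ is gamma distributed with shape $\nu$ and rate $s$.

The numbers $-\log\ell$ form a Poisson process of rate $\nu$. Hence the points below $y$, in decreasing order, are $y$ times the partial products of i.i.d.\ copies of $\mathrm{Unif}[0,1]^{1/\nu}$. Each is held for an exponential time of rate $\ell$. Thus $L(\tau(y)+\cdot)$ has the Markov dynamics of Definition~\ref{def:L}, and it is independent of $\tau(y)$. So, conditionally on $\tau(y)\le\varepsilon$, the process $L$ has these dynamics on $[\varepsilon,\infty)$. Letting $y\to\infty$ shows that $L$ is an $\alpha$-LEP.

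\emph{Part 2: the chains.} For every $k$, the map $u_k$ sends $\nu\,d\ell/\ell$ to $du/u$. So the values $u_k(\ell)$ below $1$, in decreasing order, are partial products of i.i.d.\ uniform variables. Let $U^{(k)}$ visit them in this order, staying at $u_k(\ell)$ for
\[
N_k(\ell)=\Big\lceil\frac{\xi_\ell}{-\log m(u_k(\ell))}\Big\rceil
\]
steps. Given the points, these times are independent, and $N_k(\ell)>n$ with probability $m(u_k(\ell))^n$. By Proposition~\ref{prop:constr}(a), $U^{(k)}$ is a copy of the chain of levels. Put $N_k(\ell)=0$ when $u_k(\ell)\ge1$.

\emph{Part 3: convergence.} By \eqref{m1}, $k(1-m(u_k(\ell)))\to\ell$, so $N_k(\ell)/k\to\xi_\ell/\ell$. Since $m$ is continuous and less than $1$ on $(0,1]$, \eqref{m1} also gives a $\delta>0$ with $-\log m(u)\ge\delta u^{1/\nu}$ on $(0,1)$. Hence
\[
\frac{N_k(\ell)}k\le\frac{1+\xi_\ell/\delta}{k\,u_k(\ell)^{1/\nu}}=\frac b\nu\cdot\frac{1+\xi_\ell/\delta}{\ell}.
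\]
By \eqref{summable} and dominated convergence, almost surely $k^{-1}\sum_{\ell'>\ell}N_k(\ell')\to\tau(\ell)$ for every point $\ell$. So the times at which $U^{(k)}$ enters and leaves $u_k(\ell)$, divided by $k$, converge to the endpoints of $I_\ell$. This proves the claim for every $s$ in the interior of some $I_\ell$.
\end{proof}

\section{Volume of the finite forests attached to the backbone}\label{sec:forests}
In this section we prove Proposition~\ref{prop:forest}. We bound the mean, compute the limiting Laplace transforms, and then identify them with \eqref{h1}--\eqref{h3}. Note that the value of $z$ in \eqref{key} satisfies
\begin{equation}\label{oneminusz}
1-z=\frac{rf(q)-f(rq)}{1-f(rq)}.
\end{equation}

\subsection{The first moment}
Divide $1-\EE_u[z^H]$ by $1-z$ and let $r\downarrow1$. By \eqref{key} and \eqref{oneminusz},
\[
\EE_u[H]=\frac{q|f''(q)|}{f'(q)}\cdot\frac{1-u}{f(q)-qf'(q)}.
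\]
The function $|f''(y)|=\EE[X(X-1)(1-y)^{X-2}]$ is non-increasing, so
\[
f(q)-qf'(q)=\int_0^qy|f''(y)|\,dy\ge\tfrac12q^2|f''(q)|.
\]
Therefore $u\,\EE_u[H]\le2(1-u)/m(u)$. This is bounded near $u=0$, where $m$ has a positive limit by Lemma~\ref{lem:f}. It is also at most $2/p$, because $1-u=\EE[(1-q)^X]\le f'(q)$, and so it is bounded away from $u=0$ as well. Hence $C_0<\infty$.

\subsection{The limiting Laplace transforms}
Fix $\ell>0$, write $a=\nu\ell$ when $\alpha>1$, and define
\[
\kappa(y)=\begin{cases}by^{\ha}-ay,&\alpha>1,\\ y-cy^\alpha,&\alpha\in(0,1),\end{cases}
\qquad
y_0=\begin{cases}(a/b)^\nu,&\alpha>1,\\ C_\theta,&\alpha\in(0,1).\end{cases}
\]
Then $\kappa$ is an increasing bijection from $[y_0,\infty)$ to $[0,\infty)$. Let $\Phi$ be its inverse. We apply \eqref{key} with $r=y/y_0$ for a fixed $y>y_0$.

\paragraph{Finite-mean offspring.}
Take $u=u_k(\ell)=y_0k^{-\nu}$. By \eqref{oneminusz}, \eqref{f1} and $q\sim p_cu$,
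\begin{align*}
1-z&\sim c(r^{\ha}-r)q^{\ha}\sim k^{-\gamma}\kappa(y),\\
1-\EE_u[z^H]&\sim p_c\,\ha c(r^{\ha-1}-1)q^{\ha-1}\sim k^{-1}\ha b\big(y^{\ha-1}-y_0^{\ha-1}\big).
\end{align*}
If $y_0<y_-<\Phi(\lambda)<y_+$, then for large $k$ the number $e^{-\lambda k^{-\gamma}}$ lies between the values of $z$ belonging to $y_-$ and $y_+$. Since $\EE_u[z^H]$ is monotone in $z$, letting $y_\pm\to\Phi(\lambda)$ gives
\begin{equation}\label{lim1}
-k\log\EE_{u_k(\ell)}\big[e^{-\lambda k^{-\gamma}H}\big]\to\ha b\big(\Phi(\lambda)^{\ha-1}-\Phi(0)^{\ha-1}\big).
\end{equation}

\paragraph{Infinite-mean offspring.}
By \eqref{f2} and \eqref{m2}, as $u\downarrow0$,
\[
1-z\sim(r-r^\alpha)u\sim p^{\alpha/(1-\alpha)}\kappa(y),\qquad \EE_u[z^H]\to r^{\alpha-1}=cy^{\alpha-1}.
\]
The same comparison gives
\begin{equation}\label{lim2}
\EE_u\big[\exp(-\lambda p^{\alpha/(1-\alpha)}H)\big]\to c\,\Phi(\lambda)^{\alpha-1}.
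\end{equation}
The right side tends to $1$ as $\lambda\downarrow0$. So \eqref{lim2} gives weak convergence to a probability law.

\subsection{Identification of the limits}
It remains to invert the right sides of \eqref{lim1} and \eqref{lim2}.

\paragraph{Finite variance.}
The limit in \eqref{lim1} equals $\sqrt{a^2+4b\lambda}-a$. By \eqref{gamma} with exponent $3/2$,
\[
\int_0^\infty(1-e^{-\lambda x})e^{-sx}x^{-3/2}\,dx=2\sqrt\pi\big(\sqrt{s+\lambda}-\sqrt s\big).
\]
Taking $s=a^2/(4b)$ and multiplying by $\sqrt{b/\pi}$ gives the claim with \eqref{h1}.

\paragraph{Infinite variance.}
We use the following form of \emph{Kendall's identity}; see \cite[Theorem VII.1 and Corollary VII.3]{Be}, or \cite{BB} for a short proof. Let $(S_x)_{x\ge0}$ be a non-monotone L\'evy process without negative jumps. Suppose that $\EE[e^{-yS_x}]=e^{x\kappa(y)}$ for $y\ge0$, and that $S_x$ has density $\rho_x$. Let $\Phi(\lambda)$ be the largest root of $\kappa=\lambda$. Then, for a.e.\ $w>0$ and all $\lambda\ge0$,
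\begin{equation}\label{kendall}
e^{-w\Phi(\lambda)}=\int_0^\infty e^{-\lambda x}\,\frac wx\,\rho_x(-w)\,dx.
\end{equation}
Our functions $\kappa$ belong to stable processes with drift. By the definition of $\psi_\alpha$,
\[
\rho_x(-w)=\begin{cases}\mu x^{-1/\alpha}\psi_\alpha\big(-\mu(w+ax)x^{-1/\alpha}\big),&\alpha\in(1,2),\\ x^{-1/\alpha}\psi_\alpha\big((x-w)x^{-1/\alpha}\big),&\alpha\in(0,1).\end{cases}
\]
Put $J(x)=c_Xx^{-1}\int_0^\infty w^{1-\alpha}\rho_x(-w)\,dw$.

For $\alpha\in(1,2)$, by \eqref{gamma}, \eqref{kendall} and Tonelli's theorem, the limit in \eqref{lim1} equals
\[
\alpha p_c^\alpha c_X\int_0^\infty\big(e^{-w\Phi(0)}-e^{-w\Phi(\lambda)}\big)w^{-\alpha}\,dw=\int_0^\infty(1-e^{-\lambda x})\,\alpha p_c^\alpha J(x)\,dx.
\]
Replacing $w$ by $x^{1/\alpha}w$ in $J$ shows that $\alpha p_c^\alpha J(x)$ is \eqref{h2}.

For $\alpha\in(0,1)$, the limit in \eqref{lim2} similarly equals
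\[
c_X\int_0^\infty e^{-w\Phi(\lambda)}w^{-\alpha}\,dw=\int_0^\infty e^{-\lambda x}J(x)\,dx.
\]
Here $\psi_\alpha$ vanishes on $(-\infty,0]$, so replacing $w$ by $xw$ shows that $J(x)$ is \eqref{h3}. This completes the proof of Proposition~\ref{prop:forest}.\qed

\section{Combining the ingredients}\label{sec:combine}
We now prove Theorem~\ref{thm}, treating the two finite-mean regimes together.

\subsection{Volume scaling for $\alpha>2$ and $\alpha\in(1,2)$}
\begin{proof}[Proof of Theorem~\ref{thm} for $\alpha>1$]
Fix a realisation of $L$ and of the chains $U^{(k)}$ for which the conclusion of Proposition~\ref{prop:coupling} holds. It suffices to prove convergence conditionally on this realisation, since we may then average by bounded convergence. All expectations below are conditional.

By Proposition~\ref{prop:constr}, we may represent the rescaled volume and its proposed limit as
\[
Y_k(t)=k^{-\gamma}\sum_{i=0}^{\lfloor kt\rfloor+1}\big(1+H_i^{(k)}\big),\qquad Y(t)=\int_0^t\!\!\int_0^\infty x\,\Pi(dx,ds),
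\]
where the $H^{(k)}_i$ are independent with laws $\PP_{U^{(k)}_i}$. Both processes are non-decreasing and have independent increments.

\emph{Part 1: finite-dimensional distributions.} Fix $\lambda>0$ and put
\[
\varphi_k(u)=-k\log\EE_u\big[e^{-\lambda k^{-\gamma}(1+H)}\big].
\]
Then
\[
-\log\EE\big[e^{-\lambda Y_k(t)}\big]=\int_0^{(\lfloor kt\rfloor+2)/k}\varphi_k\big(U^{(k)}_{\lfloor ks\rfloor}\big)\,ds.
\]
For a.e.\ $s$, the integrand eventually equals $\varphi_k(u_k(L(s)))$. Its limit is given by Proposition~\ref{prop:forest}, as the term $1$ in $1+H$ contributes only $\lambda k^{-\nu}$.

By Jensen's inequality, $0\le\varphi_k(u)\le\lambda C_0k^{-\nu}/u$. Choose a continuity point $t'>t$ of $L$. The levels are non-increasing, so for large $k$ we have $U^{(k)}_{\lfloor ks\rfloor}\ge u_k(L(t'))$ for all $s\le t'$. The integrand is then at most $\lambda C_0(b/(\nu L(t')))^\nu$. Bounded convergence gives
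\begin{equation}\label{laplace}
-\log\EE\big[e^{-\lambda Y_k(t)}\big]\to\int_0^t\!\!\int_0^\infty(1-e^{-\lambda x})h_\alpha\big(x,\nu L(s)\big)\,dx\,ds=-\log\EE\big[e^{-\lambda Y(t)}\big],
\end{equation}
where the equality is the exponential formula for the intensity \eqref{intensity}.

The same bound shows that this limit is continuous in $t$ and tends to $0$ as $\lambda\downarrow0$. So $Y$ is finite and has no fixed jumps. By independence, the Laplace transform of an increment is a ratio of two of the transforms in \eqref{laplace}. Hence the increments converge in law, and so do the finite-dimensional distributions.

\emph{Part 2: tightness.} Aldous' criterion \cite[Theorem 16.10]{Bi} gives tightness in $D[0,\infty)$ if two conditions hold for every $T$. First, $\sup_{t\le T}|Y_k(t)|$ is tight. Second, $Y_k(\sigma_k+\delta_k)-Y_k(\sigma_k)\to0$ in probability whenever $0\le\delta_k\to0$ and the $\sigma_k\le T$ are stopping times of $Y_k$ taking finitely many values.

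The first condition holds because the supremum is $Y_k(T)$. For the second, let $A_k(t)=-\log\EE[e^{-Y_k(t)}]$. These monotone functions converge pointwise to a continuous function, and hence locally uniformly. Conditioning on the value of $\sigma_k$ and using independent increments,
\[
\EE\big[1-e^{-(Y_k(\sigma_k+\delta_k)-Y_k(\sigma_k))}\big]\le\sup_{t\le T}\big(A_k(t+\delta_k)-A_k(t)\big)\to0.
\]
Thus $Y_k\xrightarrow{d}Y$ in the $J_1$-topology.
\end{proof}

\subsection{Volume scaling for $\alpha\in(0,1)$}\label{sec:end2}
\begin{proof}[Proof of Theorem~\ref{thm} for $\alpha\in(0,1)$]
Put $R_k=U_{k+1}/U_k$ and $V_k=U_k(1+H_k)$. Then \eqref{M} reads
\begin{equation}\label{series}
U_kM_{k-n}=\sum_{i=n}^kV_{k-i}\prod_{j=1}^iR_{k-j}.
\end{equation}

\emph{Part 1: geometric decay.} By \eqref{m2}, $m$ extends continuously to $[0,1]$ with values below $1$. So $\chi=(1+\sup m)/2<1$, and Proposition~\ref{prop:constr}(a) gives $\EE[R_k\mid\mathcal F_k]\le\chi$. In particular $U_k\downarrow0$ almost surely. Given all the levels, $V_k$ has mean at most $C_0$. Hence the term with index $i$ in \eqref{series} has mean at most $C_0\chi^i$, for every $k$.

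\emph{Part 2: finitely many terms.} Given $\mathcal F_k$, the variables $R_k$ and $V_k$ are independent, with laws that depend only on $u=U_k$. As $u\downarrow0$, the first law tends to that of $P_0^{\alpha/(1-\alpha)}$, which is $1$ with probability $\alpha$ and uniform otherwise. The second tends to that of $C_\theta\Psi_0$, by Proposition~\ref{prop:forest} and \eqref{m2}. So, for bounded continuous $F$,
\[
\EE[F(R_k,V_k)\mid\mathcal F_k]\to\EE\big[F(P_0^{\alpha/(1-\alpha)},C_\theta\Psi_0)\big]\qquad\text{in }L^1.
\]
The pair $(R_j,V_j)$ is $\mathcal F_{j+1}$-measurable. Given bounded continuous $F_0,\dots,F_N$, condition the product $\prod_{i=0}^NF_i(R_{k-i},V_{k-i})$ successively on $\mathcal F_k,\dots,\mathcal F_{k-N}$. Each step replaces one factor by a constant, up to an error that vanishes in $L^1$. Therefore, for every $N$,
\[
(R_{k-i},V_{k-i})_{i=0}^N\xrightarrow{d}\big(P_i^{\alpha/(1-\alpha)},C_\theta\Psi_i\big)_{i=0}^N.
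\]

\emph{Part 3: conclusion.} Truncate \eqref{series} and \eqref{Z} at $i=N$. By Part~2, the first sum converges in law to $C_\theta$ times the second, jointly in $n$. By Part~1, the remainder in \eqref{series} has mean at most $C_0\chi^{N+1}/(1-\chi)$, uniformly in $k$ and $n$. By Fatou's lemma, the same bound holds for the remainder of $C_\theta Z_n$. Letting $N\to\infty$ gives
\[
(U_kM_{k-n})_{n\ge0}\xrightarrow{d}(C_\theta Z_n)_{n\ge0}
\]
in the product topology. Finally, $U_k/W_k^{\alpha/(1-\alpha)}\to C_\theta$ almost surely by \eqref{m2}, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADH} R.~Abraham, J.-F.~Delmas and H.~He (2012). Pruning Galton--Watson trees and tree-valued Markov processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{48} 688--705.

\bibitem{AGK} L.~Addario-Berry, S.~Griffiths and R.~J.~Kang (2012). Invasion percolation on the Poisson-weighted infinite tree. \emph{Ann. Appl. Probab.} \textbf{22} 931--970.

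\bibitem{AP} D.~Aldous and J.~Pitman (1998). Tree-valued Markov chains derived from Galton--Watson processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{34} 637--686.

\bibitem{AGHS} O.~Angel, J.~Goodman, F.~den Hollander and G.~Slade (2008). Invasion percolation on regular trees. \emph{Ann. Probab.} \textbf{36} 420--466.

\bibitem{AGM} O.~Angel, J.~Goodman and M.~Merle (2013). Scaling limit of the invasion percolation cluster on a regular tree. \emph{Ann. Probab.} \textbf{41} 229--261.

\bibitem{Be} J.~Bertoin (1996). \emph{L\'evy Processes}. Cambridge University Press.

\bibitem{Bi} P.~Billingsley (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem{BB} K.~Borovkov and Z.~Burq (2001). Kendall's identity for the first crossing time revisited. \emph{Electron. Commun. Probab.} \textbf{6} 91--94.

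\bibitem{DL} T.~Duquesne and J.-F.~Le Gall (2005). Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} \textbf{131} 553--603.

\bibitem{Go} J.~Goodman (2009). Exponential growth of ponds in invasion percolation on regular trees. arXiv:0912.5205.

\bibitem{GH} R.~G\"undlach and R.~van der Hofstad (2024). Invasion percolation on power-law branching processes. \emph{Ann. Appl. Probab.} \textbf{34} 3018--3092. Section numbers and formulas refer to arXiv:2208.07827.

\bibitem{MPR} M.~Michelen, R.~Pemantle and J.~Rosenberg (2019). Invasion percolation on Galton--Watson trees. \emph{Electron. J. Probab.} \textbf{24}. arXiv:1711.10672.

\bibitem{WW} D.~Wilkinson and J.~F.~Willemsen (1983). Invasion percolation: a new form of percolation theory. \emph{J. Phys. A} \textbf{16} 3365--3376.
\end{thebibliography}

\end{document}
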